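\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spn}{sp}

\title{Why Does Whittle's Conjecture Almost Always Hold?\\ Indexability and Optimality in Random Restless Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whittle's index policy for restless bandits is defined only if the arms are indexable, and even then it need not be asymptotically optimal. Simulations going back to 1990 nevertheless find both failures to be rare. We prove that they are. For an arm with $d$ states drawn uniformly at random, the probability that either failure occurs is $e^{-\Theta(d)}$. The proof rests on one quantity, the feedback gain of an arm, which does not depend on the rewards. A gain below one implies indexability and the global attractor property of Weber and Weiss. It also implies that the index policy loses only $O(\sqrt N)$ per period on $N$ arms, even if all arms are different and however many states they have. For sparse random arms with discounting, we show that indexability has a threshold at order $\log d$ successors per state.
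\end{abstract}

\noindent\textbf{\textit{Keywords---}} restless bandits, Whittle index, indexability, global attractor, average-case analysis

\smallskip
\noindent\textbf{\textit{MSC2020---}} Primary: 90C40; Secondary: 90B36, 60J10

\section{Introduction}

A restless bandit consists of $N$ Markov decision processes, called arms, of which exactly $M$ are activated in each period. \citet{whittle} proposed to assign an index to every state and to activate the arms with the highest indices. He conjectured that the resulting loss per arm vanishes as $N$ grows. Two things can go wrong. The indices may not exist, in which case the arm is called nonindexable. And even if they exist, the conjecture can fail, because the fluid dynamics of the policy may cycle \citep{ww}. Both failures are hard to find by sampling. \citet{ggy} generated $10^7$ arms uniformly for each number of states $d$ from 3 to 7. More than 99.8\% passed all their tests for asymptotic optimality when $d=3$, and all passed when $d=7$. Table~\ref{tab} shows their counts of nonindexable arms.

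\begin{table}[h]
\centering
\caption{Nonindexable arms among $10^7$ random arms, from \citet{ggy}.}\label{tab}
\begin{tabular}{l|ccccc}
\hline
Number of states $d$ & 3 & 4 & 5 & 6 & 7\\
Nonindexable arms & 653 & 81 & 5 & 0 & 0\\
\hline
\end{tabular}
\end{table}

Existing theory does not explain these observations. Proofs of indexability typically rely on special structure or heavy discounting, and a random arm has neither. The global attractor property, on which the optimality theorems rest, is usually checked numerically \citep{verloop}. To our knowledge, it was not known whether either property holds with probability tending to one as $d$ grows.

We show that both do, and we determine the order of the failure probability. Section~\ref{sec:model} describes the model and the results, Section~\ref{sec:example} gives an example, and Section~\ref{sec:lit} reviews the literature. Section~\ref{sec:gain} proves that a single deterministic condition rules out both failures. Section~\ref{sec:random} applies it to random arms, and Section~\ref{sec:conclusion} concludes.

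\subsection{Random Restless Bandits}\label{sec:model}

Time is discrete. An \textit{arm} has states $1,\ldots,d$ with $d\ge2$, transition matrices $P^0,P^1$, and rewards $r^0,r^1\in[0,1]^d$. The superscript is $1$ if the arm is activated and $0$ otherwise. Given the actions, different arms move independently.

Suppose that a single arm pays a price $\lambda$ for each activation. It is \textit{indexable} if the set of states in which it is optimal to be passive increases from the empty set to all states as $\lambda$ increases. The \textit{index} of a state is the price at which it enters this set. We consider discount factors $\beta\in(0,1)$ and the long-run average criterion, which we denote by $\beta=1$.

For $N$ arms and $1\le M\le N-1$, an \textit{index policy} fixes a strict order on all pairs $(n,i)$ of an arm and one of its states. Pairs with a higher average-reward index come first. Ties are ordered arbitrarily, and so are the pairs of nonindexable arms. In each period, the policy activates the $M$ arms whose current pairs come first. Its \textit{optimality gap} is the largest long-run average total reward that any policy attains from any initial state, minus the smallest that the index policy attains. Whittle's conjecture says that the gap is $o(N)$ for $N$ copies of an indexable arm.

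A \textit{random arm with parameters $(d,s)$}, where $1\le s\le d$, is drawn as follows:
\begin{itemize}
\item \textit{Transitions}: The $2d$ rows of $P^0$ and $P^1$ are independent and $\mathrm{Dirichlet}(s/d,\ldots,s/d)$ distributed.
\item \textit{Rewards}: The $2d$ rewards are uniform on $[0,1]$, and independent of each other and of the rows.
\end{itemize}
The squared entries of a row have expected sum $(1+s/d)/(s+1)$, so a row is spread over roughly $s$ successors. For $s=d$, the rows are uniform on the simplex, and we speak of a \textit{uniform arm}.

Theorem~\ref{thm:dense} and Corollary~\ref{cor:dense} show that, outside an event of probability $Ce^{-cd}$, a uniform arm is indexable and $N$ copies of it have a gap of at most $900\sqrt N$. This holds simultaneously for all rewards, all $N$, and all $M$. Theorem~\ref{thm:lower} shows that the exponential order cannot be improved. Theorem~\ref{thm:sparse} treats sparse arms with a fixed $\beta\in(1/2,1)$ and locates a threshold for indexability at $s\asymp\log d$.

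\subsection{Example}\label{sec:example}

Consider an arm with six states $x,u_1,u_2,v_1,v_2,o$ and a parameter $q\in[0,1]$. With probability $q$, state $x$ moves to $u_1$ if it is activated and to $v_1$ if it is not. With probability $1-q$, it moves to $o$. Under both actions, the other states move along $u_1\to u_2\to o$ and $v_1\to v_2\to o$, and $o$ is absorbing. The rewards $(r^0,r^1)$ are
\begin{equation}\label{eq:rewards}
(\tfrac12,\tfrac12)\text{ at }x,\qquad(\tfrac12,0)\text{ at }u_1,u_2,\qquad(0,\tfrac12)\text{ at }v_1,v_2,
\end{equation}
and zero at $o$.

For $|\lambda|\le1/2$, it is optimal to be passive in $u_1,u_2$ and active in $v_1,v_2$. Activating $x$ thus costs one activation now and saves $2q$ activations later. Under the average criterion, its advantage over staying passive is $(2q-1)\lambda$. If $q>1/2$, a higher price makes activation more attractive, and the arm is not indexable.

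What matters here is whether changing one action changes the expected number of later activations by more than one. We will see that the same question decides whether the index policy amplifies or damps its own errors.

\subsection{Literature Review}\label{sec:lit}

Our results bear on three lines of research.

The first concerns indexability. \citet{nm01} introduced marginal workloads and showed how their positivity leads to indexability. Lemma~\ref{lem:workload} is a form of his argument. \citet{am} give further sufficient conditions, among them $\beta<1/2$. \citet{nm07}, \citet{ggy}, and \citet{ggk} study the prevalence of indexability numerically. The last of these papers finds that dense random arms are essentially always indexable, whereas banded ones often are not.

The second concerns asymptotic optimality. \citet{ww} proved Whittle's conjecture in continuous time under the global attractor property. They also gave a counterexample and reported that counterexamples are rare in random trials. \citet{verloop} extends their theorem to several classes of arms. \citet{ggy} prove an exponentially small gap under the attractor property and a nonsingularity condition. These theorems assume the attractor property and concern a fixed finite set of arm types. We derive the property from the transition matrices and allow all arms to differ.

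The third avoids the attractor property by changing the policy. \citet{hong} obtain a gap of $O(\sqrt N)$ by letting the arms follow a simulated solution of the relaxed problem, and \citet{zhang} obtain this order for fully heterogeneous arms. We also compare with the relaxed solution, but we analyze Whittle's policy itself. The step that closes our estimate is a small-gain argument in the sense of \citet{zames}.

\section{Feedback Gain}\label{sec:gain}

In this section, the arms are deterministic. After stating our assumption and some standard facts, we derive indexability, the bound on the optimality gap, and the attractor property.

\subsection{Assumptions}

A stationary policy for one arm is a vector $a\in[0,1]^d$ of activation probabilities. Writing $\circ$ for the entrywise product, we set
\[
D:=P^1-P^0,\qquad P_a:=P^0+\operatorname{diag}(a)D,\qquad r_a:=r^0+a\circ(r^1-r^0).
\]
Let $\spn(f):=\max f-\min f$. For a stochastic matrix $Q$, let $\delta(Q)$ be the largest total variation distance between two of its rows. This coefficient is submultiplicative. It satisfies $\spn(Qf)\le\delta(Q)\spn(f)$, and $\|\nu Q\|_1\le\delta(Q)\|\nu\|_1$ for every row vector $\nu$ with sum zero. We also use that $D\one=0$ and $\|Df\|_\infty\le\spn(f)$.

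\begin{definition}[Regular Arm]\label{def:regular}
Let $\kappa<1$ and $\tau<\infty$. An arm is \textit{$(\kappa,\tau)$-regular} if every $a\in[0,1]^d$ satisfies:
\begin{enumerate}
\item[(a)] \textit{Small feedback gain}: $\sum_{t\ge0}\|DP_a^ta\|_\infty\le\kappa$.
\item[(b)] \textit{Mixing}: $\sum_{t\ge0}\delta(P_a^t)\le\tau$.
\end{enumerate}
\end{definition}

The entry $(DP_a^ta)(i)$ is the effect of activating state $i$ on the probability of an activation $t+1$ periods later. Part~(b) forces $\tau\ge1$ and gives each $P_a$ a unique stationary distribution $\mu_a$. Neither part involves the rewards.

\subsection{Preliminaries}

Fix $\beta\in(0,1]$, and assume part~(b) if $\beta=1$. The optimality equation of one arm at price $\lambda$ is
\begin{equation}\label{eq:bellman}
g\one+V=\max\{r^0+\beta P^0V,\ r^1-\lambda\one+\beta P^1V\},
\end{equation}
with $g=0$ if $\beta<1$. It has a solution, and $g$ is unique \citep[Chapters 6 and 8]{puterman}.

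The vector $V$ is unique if $\beta<1$, and unique up to a constant if $\beta=1$. To see the latter, let deterministic policies $a$ and $a'$ attain the maximum for solutions $V$ and $V'$. Then $V-V'\le P_a(V-V')$, so $V-V'$ equals its maximum on the support of $\mu_a$. Likewise, it equals its minimum on the support of $\mu_{a'}$. The two supports intersect, since otherwise some policy would have two closed classes.

Hence the \textit{advantage}
\[
\Delta_\lambda:=r^1-r^0-\lambda\one+\beta DV
\]
is well defined, and the passive set at price $\lambda$ is $\{i:\Delta_\lambda(i)\le0\}$. We call $a\in\{0,1\}^d$ \textit{optimal at $\lambda$} if it attains the maximum in~\eqref{eq:bellman}. In this case, iterating~\eqref{eq:bellman} gives $\Delta_\lambda=\rho_a-\lambda w_a$, where
\begin{equation}\label{eq:workload}
\rho_a:=r^1-r^0+\sum_{t\ge0}\beta^{t+1}DP_a^tr_a,\qquad w_a:=\one+\sum_{t\ge0}\beta^{t+1}DP_a^ta.
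\end{equation}
The entries of $w_a$ are the marginal workloads.

\begin{lemma}\label{lem:workload}
Suppose that all entries of $w_a$ are positive whenever $a$ is optimal at some price. Then each function $\lambda\mapsto\Delta_\lambda(i)$ is strictly decreasing and has a zero. In particular, the arm is indexable.
\end{lemma}
\begin{proof}
A policy $a$ is optimal at $\lambda$ if and only if $\rho_a-\lambda w_a$ is nonnegative where $a=1$ and nonpositive where $a=0$. Indeed, these inequalities say that the value of $a$ solves~\eqref{eq:bellman}. The prices at which $a$ is optimal therefore form a closed interval, on which $\Delta_\lambda(i)$ is affine with slope $-w_a(i)$. Finitely many such intervals cover $\mathbb R$. Hence $\Delta_\lambda(i)$ is continuous and piecewise affine with finitely many slopes, all negative.
\end{proof}

\subsection{Indexability}

\begin{theorem}\label{thm:index}
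A $(\kappa,\tau)$-regular arm is indexable for all rewards and all $\beta\in(0,1]$. Its indices are at most $2\tau/(1-\kappa)$ in absolute value. Moreover, $\|\Delta_\lambda\|_\infty\le6\tau/(1-\kappa)$ whenever $|\lambda|\le2\tau/(1-\kappa)$.
\end{theorem}
\begin{proof}
By~\eqref{eq:workload}, the entries of $w_a$ lie in $[1-\kappa,2]$, so Lemma~\ref{lem:workload} applies. Since $\|DP_a^tr_a\|_\infty\le\delta(P_a^t)$, we have $\|\rho_a\|_\infty\le1+\tau\le2\tau$. The index of state $i$ equals $\rho_a(i)/w_a(i)$ for some $a$, which gives the first bound. The second follows from $\|\Delta_\lambda\|_\infty\le2\tau+2|\lambda|$.
\end{proof}

The arm in Section~\ref{sec:example} satisfies part~(b) with $\tau=3$, and the largest value of the sum in part~(a) is $2q$. The requirement $\kappa<1$ therefore cannot be replaced by $\kappa<1+\varepsilon$ for any $\varepsilon>0$.

\subsection{Optimality Gap}

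We now take $\beta=1$ and turn to $N$ arms, which may all be different. Some of them may violate Definition~\ref{def:regular}.

The idea is to compare the index policy with a policy that uses a fixed index threshold and meets the budget $M$ only on average. The index policy overrules this threshold policy just often enough to meet the budget exactly. Each overruled action disturbs the later demand for activations by at most $\kappa$ in total, so the corrections form a convergent geometric series.

\begin{theorem}\label{thm:gap}
Suppose that all but $b$ of the $N$ arms are $(\kappa,\tau)$-regular. Then, for every $M$, every index policy has an optimality gap of at most
\[
\frac{9\tau}{(1-\kappa)^2}\big(\sqrt{\tau N}+b\big).
\]
\end{theorem}
\begin{proof}
Let $\mathcal G$ be the set of the $N-b$ regular arms. All sums over $n$ run over $\mathcal G$. If $\mathcal G$ is empty, the bound exceeds $N$ and there is nothing to prove. Otherwise, let $M':=\min\{M,|\mathcal G|\}\ge1$. Under any policy, the number $M_t$ of regular arms activated in period $t$ lies in $[M-b,M]$, and so does $M'$.

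\textit{Step 1: The threshold policy.}
List the pairs $(n,i)$ with $n\in\mathcal G$ in the order used by the index policy. Declaring the first $j$ pairs active defines a deterministic policy $a_n$ for each arm. Let $F(j):=\sum_n\mu_{a_n}a_n$ be the resulting average number of activations. Then $F$ runs from $0$ to $|\mathcal G|$. It changes by at most one in each step, because only one arm changes its policy.

Fix the smallest $j$ with $F(j)\ge M'$ and the corresponding policies $a_n$. Then $|F(j)-M'|\le1$. Let $\lambda$ be the index of the $j$-th pair. By Lemma~\ref{lem:workload}, every $a_n$ is optimal at $\lambda$.

\textit{Step 2: Counting overruled actions.}
Let $X_{n,t}$ and $A_{n,t}$ be the state and action of arm $n$ under the index policy. Define
\[
Y_t:=\sum_na_n(X_{n,t})-M',\qquad Z_t:=\sum_n|A_{n,t}-a_n(X_{n,t})|.
\]
Order the regular arms by their current pairs. The arms with $A_{n,t}=1$ form an initial segment of this order, and so do the arms with $a_n(X_{n,t})=1$. Hence
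\begin{equation}\label{eq:nested}
Z_t=\Big|\sum_na_n(X_{n,t})-M_t\Big|\le|Y_t|+b.
\end{equation}

Let $D_n$ and $Q_n$ denote the matrices $D$ and $P_{a_n}$ of arm $n$, and put $f_{n,k}:=Q_n^ka_n$. Let $\mathcal F_m$ contain all states and actions up to period $m$. Then
\[
\E\big[f_{n,k}(X_{n,m+1})\mid\mathcal F_m\big]=f_{n,k+1}(X_{n,m})+\big(A_{n,m}-a_n(X_{n,m})\big)(D_nf_{n,k})(X_{n,m}).
\]
For fixed $t$, we apply this with $k=t-1-m$ and sum over $m<t$ and over $n$. The sum telescopes to
\begin{equation}\label{eq:unroll}
Y_t=\sum_nf_{n,t}(X_{n,0})-M'+\sum_{m<t}\sum_n\big(A_{n,m}-a_n(X_{n,m})\big)(D_nf_{n,t-1-m})(X_{n,m})+\xi_t.
\end{equation}
Here $\xi_t$ is the sum of the variables $f_{n,t-1-m}(X_{n,m+1})$, each centered at its conditional mean given $\mathcal F_m$.

These centered variables are orthogonal. For different $m$, they are martingale differences, and for different $n$, they are conditionally independent. Since $\spn(f_{n,k})\le\delta(Q_n^k)\le1$, we obtain
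\[
\E\xi_t^2\le\sum_n\sum_{k\ge0}\frac{\delta(Q_n^k)^2}{4}\le\frac{\tau N}{4}.
\]
Moreover, $\mu_{a_n}f_{n,t}=\mu_{a_n}a_n$, which gives
\[
\Big|\sum_nf_{n,t}(X_{n,0})-M'\Big|\le1+\sum_n\delta(Q_n^t).
\]

We now take absolute values in~\eqref{eq:unroll} and sum over $t<T$. The total weight attached to $|A_{n,m}-a_n(X_{n,m})|$ is at most $\sum_k\|D_nf_{n,k}\|_\infty\le\kappa$. Together with~\eqref{eq:nested}, this yields
\[
\sum_{t<T}\E Z_t\le T\Big(b+1+\frac{\sqrt{\tau N}}2\Big)+\tau N+\kappa\sum_{t<T}\E Z_t.
\]
As $\kappa<1$ and $\tau N\ge1$, it follows that
\begin{equation}\label{eq:Z}
\limsup_{T\to\infty}\frac1T\sum_{t<T}\E Z_t\le\frac{b+\frac32\sqrt{\tau N}}{1-\kappa}.
\end{equation}

\textit{Step 3: From overruled actions to rewards.}
Let $(g_n,V_n)$ solve~\eqref{eq:bellman} for arm $n$ at the price $\lambda$, with advantage $\Delta_n$. For each state $i$ and action $A\in\{0,1\}$,
\[
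r_n^A(i)=g_n+\lambda A+V_n(i)-(P_n^AV_n)(i)-\ell_n(i,A),
\]
where $\ell_n(i,A):=\max\{\Delta_n(i),0\}-A\Delta_n(i)$. The loss $\ell_n(i,A)$ is nonnegative and vanishes if $A=a_n(i)$. By Theorem~\ref{thm:index}, it is at most $6\tau/(1-\kappa)$.

Under any policy, the terms with $V_n$ telescope in expectation. Up to an error that is bounded in $T$, the regular arms therefore earn in $T$ periods the expectation of
\[
\sum_{t<T}\Big(\sum_ng_n+\lambda M_t-\sum_n\ell_n(X_{n,t},A_{n,t})\Big).
\]
The other arms earn between $0$ and $b$ per period, and $M_t$ differs by at most $b$ between any two policies. Using~\eqref{eq:Z}, the gap is thus at most
\[
(1+|\lambda|)\,b+\frac{6\tau}{1-\kappa}\cdot\frac{b+\frac32\sqrt{\tau N}}{1-\kappa}.
\]
The claim follows from $1+|\lambda|\le3\tau/(1-\kappa)$.
\end{proof}

With $b=0$, Theorem~\ref{thm:gap} proves Whittle's conjecture for regular arms. The bound does not involve the number of states, and it needs no nonsingularity condition. Each irregular arm adds only a constant to it.

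\subsection{Global Attractor}

Fix an arm, a priority order on its states, and an activation share $\alpha\in(0,1)$. For a distribution $m$ on the states, let $u(m)$ be the row vector with $0\le u(m)\le m$ that takes total mass $\alpha$ from $m$ in order of priority. The fluid dynamics of the priority policy are
\[
m_{t+1}=m_tP^0+u(m_t)D.
\]

\begin{proposition}\label{prop:attractor}
Let the arm be $(\kappa,\tau)$-regular, and put $K:=2\tau^2/(1-\kappa)$. For every priority order and every $\alpha$, there is a fixed point $\mu$ such that every trajectory satisfies
\[
\|m_t-\mu\|_1\le K(1-1/K)^t\,\|m_0-\mu\|_1.
\]
\end{proposition}
\begin{proof}
Move $a$ from $0$ to $\one$ by raising its entries one at a time in order of priority. As $\mu_a$ is unique, it is continuous in $a$. Some $a$ on this path therefore has $\mu_aa=\alpha$. Put $\mu:=\mu_a$.

For every $m$, the vector $a\circ m$ takes total mass $ma$ from $m$ in order of priority. It is thus entrywise comparable with $u(m)$. Hence $z_t:=u(m_t)-a\circ m_t$ satisfies $\|z_t\|_1=|(m_t-\mu)a|$. Since $m_{t+1}=m_tP_a+z_tD$, the point $\mu$ is fixed and
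\begin{equation}\label{eq:fluid}
m_t-\mu=(m_0-\mu)P_a^t+\sum_{k<t}z_kDP_a^{t-1-k}.
\end{equation}

Let $e_t:=\|m_t-\mu\|_1$. Multiplying~\eqref{eq:fluid} by $a$ and summing over $t<T$ gives
\[
\sum_{t<T}\|z_t\|_1\le\frac{\tau e_0}2+\kappa\sum_{t<T}\|z_t\|_1.
\]
So $\sum_t\|z_t\|_1\le\tau e_0/(2(1-\kappa))$. The vector $z_kD$ has sum zero and norm at most $2\|z_k\|_1$. Therefore,~\eqref{eq:fluid} also gives
\[
\sum_te_t\le\tau e_0+2\tau\sum_t\|z_t\|_1\le Ke_0.
\]
Restarting at time $t$, the tail $S_t:=\sum_{k\ge t}e_k$ satisfies $S_t\le Ke_t$. Hence $S_{t+1}=S_t-e_t\le(1-1/K)S_t$, and the claim follows from $e_t\le S_t$.
\end{proof}

\section{Random Arms}\label{sec:random}

It remains to show that random arms are regular and to bound from below the probability that they fail. For a vector $f$, we write $\bar f$ for the average of its entries.

\begin{lemma}\label{lem:subgaussian}
Let $p$ be $\mathrm{Dirichlet}(s/d,\ldots,s/d)$ distributed, let $f\in[0,1]^d$, and put $W:=pf-\bar f$. Then, for all $\eta>0$,
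\[
\Pr(|W|>\eta)\le2e^{-2(s+1)\eta^2}\qquad\text{and}\qquad\E e^{(s+1)W^2}\le\sqrt2.
\]
\end{lemma}
\begin{proof}
\citet{ma} prove that a $\mathrm{Beta}(x,y)$ variable $B$ satisfies
\[
\E e^{\theta(B-\E B)}\le e^{\theta^2/(8(x+y+1))}\qquad\text{for all }\theta\in\mathbb R.
\]
If $f$ is a nonconstant indicator vector, then $pf$ is such a variable with $x+y=s$. Every $f\in[0,1]^d$ is a convex combination of indicator vectors, so Jensen's inequality gives $\E e^{\theta W}\le e^{\theta^2/(8(s+1))}$ in general. The first claim is the Chernoff bound. The second follows by averaging over a centered normal $\theta$ with variance $2(s+1)$.
\end{proof}

\subsection{Uniform Arms}

The two rows that belong to one state of a uniform arm are at total variation distance about $1/2$. This bounds the first term of the feedback gain. We show that the remaining terms are small for all policies at once.

\begin{theorem}\label{thm:dense}
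There are constants $c,C>0$ such that a uniform arm with $d$ states is $(4/5,5/2)$-regular with probability at least $1-Ce^{-cd}$.
\end{theorem}
\begin{proof}
We consider three events concerning the $2d$ rows of $P^0$ and $P^1$:
\begin{enumerate}
\item[(i)] Any two rows are at total variation distance at most $3/5$.
\item[(ii)] Every entry of every row is at most $1/1250$.
\item[(iii)] For every $f\in[0,1]^d$, the sum of $(pf-\bar f)^2$ over all rows $p$ is at most $2$.
\end{enumerate}

For~(i), write two rows as $p=\zeta/\sum_j\zeta_j$ and $p'=\zeta'/\sum_j\zeta'_j$, with independent standard exponential variables. Then
\[
\|p-p'\|_1\le\frac1d\sum_j|\zeta_j-\zeta'_j|+\Big|\frac1d\sum_j\zeta_j-1\Big|+\Big|\frac1d\sum_j\zeta'_j-1\Big|.
\]
The variables $|\zeta_j-\zeta_j'|$ are again standard exponential. By the Chernoff bound, all three averages are within $1/15$ of one, except with probability exponentially small in $d$. In that case, $\|p-p'\|_1\le6/5$. There are fewer than $4d^2$ pairs of rows.

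For~(ii), each of the $2d^2$ entries exceeds $1/1250$ with probability $(1-1/1250)^{d-1}$.

For~(iii), the sum is convex in $f$, so it suffices to consider the $2^d$ indicator vectors. For each of them, Lemma~\ref{lem:subgaussian} and Markov's inequality bound the failure probability by $2^de^{-2(d+1)}$. Hence~(iii) fails with probability at most $(4/e^2)^d$.

Now suppose that all three events occur, and let $a\in[0,1]^d$. The rows of $P_a$ are convex combinations of the given rows. By~(i), we have $\delta(P_a^t)\le(3/5)^t$, which gives $\tau=5/2$. We also have $\|Da\|_\infty\le3/5$.

For $f\in[0,1]^d$, event~(iii) gives $\|P_af-\bar f\one\|_2\le\sqrt2$. By~(ii), every row $p$ has $\|p\|_2^2\le1/1250$. The Cauchy--Schwarz inequality thus yields $|pP_af-\bar f|\le1/25$. After shifting and scaling $f$, we get $\|DP_af\|_\infty\le\frac2{25}\spn(f)$ for all $f$. We apply this to $f=P_a^{t-1}a$ and obtain
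\[
\sum_{t\ge0}\|DP_a^ta\|_\infty\le\frac35+\frac2{25}\sum_{t\ge1}\Big(\frac35\Big)^{t-1}=\frac45.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:dense}
With probability at least $1-Ce^{-cd}$, the transition matrices of a uniform arm have the following properties for all rewards:
\begin{enumerate}
\item[(a)] The arm is indexable for all $\beta\in(0,1]$.
\item[(b)] For every priority order and every $\alpha$, the fluid dynamics converge exponentially and uniformly to a fixed point.
\item[(c)] For all $N$ and $M$, every index policy on $N$ copies of the arm has a gap of at most $900\sqrt N$.
\end{enumerate}
If instead all $N$ arms are drawn independently, the expected gap per arm is at most $900\,(N^{-1/2}+Ce^{-cd})$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:dense} with Theorem~\ref{thm:index}, Proposition~\ref{prop:attractor}, and Theorem~\ref{thm:gap}. For $\kappa=4/5$ and $\tau=5/2$, the bound in Theorem~\ref{thm:gap} is at most $900(\sqrt N+b)$. For independent arms, $\E b\le CNe^{-cd}$.
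\end{proof}

\subsection{Probability of Failure}

Ten atypical rows suffice to reproduce the example of Section~\ref{sec:example} inside a large arm. The failure probability therefore cannot decay faster than exponentially.

\begin{theorem}\label{thm:lower}
For all sufficiently large $d$, a uniform arm is nonindexable under the average criterion with probability at least $\frac12\,400^{-10d}$.
\end{theorem}
\begin{proof}
Let $\eta:=1/400$. Name six states $x,u_1,u_2,v_1,v_2,o$. Call the first five \textit{special} and all other states, including $o$, \textit{ordinary}. Consider three independent events:
\begin{itemize}
\item Each of the ten rows of the special states puts mass at least $1-\eta$ on the successor prescribed in Section~\ref{sec:example} with $q=1$. This has probability $\eta^{10(d-1)}$.
\item Each of the ten rewards of the special states is within $\eta$ of~\eqref{eq:rewards}. This has probability at least $\eta^{10}$.
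\item The rows of the ordinary states are at pairwise total variation distance at most $3/5$, and each puts mass at most $\eta$ on the special states. As in the proof of Theorem~\ref{thm:dense}, this has probability at least $1/2$ for large $d$.
\end{itemize}
Suppose that all three occur. Under any policy and from any state, the arm is in an ordinary state after three steps with probability at least $1-3\eta$. Hence
\[
\delta(P_a^4)\le(1-3\eta)\tfrac35+3\eta\le\tfrac23,
\]
and Definition~\ref{def:regular}(b) holds with $\tau=12$.

Let $\lambda=\pm1/4$, and let $a$ be optimal at $\lambda$. Iterating~\eqref{eq:bellman} gives $\spn(V)\le\tau\spn(r_a-\lambda a)\le15$. For each row $p$ of a special state, $pV$ is therefore within $15\eta$ of the value of $V$ at the prescribed successor. Two applications of~\eqref{eq:bellman} along each chain give
\[
|V(u_1)-(1-2g+V(o))|\le32\eta,\qquad|V(v_1)-(1-2\lambda-2g+V(o))|\le32\eta.
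\]
Moreover, $\Delta_\lambda(x)$ is within $32\eta$ of $-\lambda+V(u_1)-V(v_1)$. It follows that $|\Delta_\lambda(x)-\lambda|\le96\eta<1/4$. So $x$ belongs to the passive set at $\lambda=-1/4$ but not at $\lambda=1/4$.
\end{proof}

Together, Corollary~\ref{cor:dense} and Theorem~\ref{thm:lower} answer the question raised in the introduction. The probability that Whittle's policy for a uniform arm is undefined or not asymptotically optimal is $e^{-\Theta(d)}$.

\subsection{Sparse Arms}

When $s$ is much smaller than $d$, the two rows of a state hardly overlap, and the argument for Theorem~\ref{thm:dense} breaks down. By Lemma~\ref{lem:workload}, however, we only need to control the policies that are optimal at some price. These turn out to be close to policies that depend on the rewards alone.

\begin{theorem}\label{thm:sparse}
For every $\beta\in(1/2,1)$, there are constants $0<c_\beta<C_\beta$ with the following property. As $d\to\infty$, the probability that a random arm with parameters $(d,s)$ is indexable with discount factor $\beta$ tends to
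\[
1\quad\text{if }\ C_\beta\log d\le s\le d,\qquad\text{and to}\quad0\quad\text{if }\ 1\le s\le c_\beta\log d.
\]
\end{theorem}
\begin{proof}
Let $H:=1/(1-\beta)$.

\textit{Many successors.}
Put $\eta:=1/(44H^2)$ and $y:=r^1-r^0$. The entries of $y$ are independent with a density bounded by one, so $G(z):=\Pr(y_1>z)$ is 1-Lipschitz. Let $I_z$ be the indicator vector of $\{i:y_i>z\}$. Consider the event that $|\bar I_z-G(z)|\le\eta$ for all $z$, and that $|pf-\bar f|\le\eta$ for all $2d$ rows $p$ and all $f\in\{r^0\}\cup\{I_z:z\in\mathbb R\}$.

There are at most $d+2$ such vectors $f$, and they are independent of the rows. The Dvoretzky--Kiefer--Wolfowitz inequality \citep{massart} bounds the failure probability of the first requirement by $2e^{-2d\eta^2}$. With Lemma~\ref{lem:subgaussian}, the event thus fails with probability at most $14d^2e^{-2\eta^2s}$. This tends to zero if $s\ge2000H^4\log d$. We show that the event implies indexability.

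Fix $\lambda$, and let
\[
\phi:=\max\{r^0,r^1-\lambda\one\}=r^0+\int_\lambda^\infty I_z\,dz.
\]
The vector $I_z$ is constant for $|z|>1$, so every row satisfies $|p\phi-\bar\phi|\le3\eta$. Let $R$ be the difference between the largest and the smallest value of $pV$ over all rows. By~\eqref{eq:bellman}, we have $\spn(V-\phi)\le\beta R$. Hence $R\le6\eta+\beta R$, that is, $R\le\omega:=6\eta H$.

It follows that $|\Delta_\lambda(i)-(y_i-\lambda)|\le\omega$ for all $i$. Every policy $a$ that is optimal at $\lambda$ therefore satisfies $I_{\lambda+\omega}\le a\le I_{\lambda-2\omega}$. Consequently, for every row $p$,
\[
G(\lambda+\omega)-2\eta\le pa\le G(\lambda-2\omega)+2\eta.
\]
This interval has length at most $3\omega+4\eta\le22\eta H$. So $\|Da\|_\infty$ and $\spn(P_aa)$ are at most $22\eta H$, and hence $\|DP_a^ta\|_\infty\le22\eta H$ for all $t\ge0$. By~\eqref{eq:workload}, all entries of $w_a$ are at least $1-22\eta H^2=1/2$, and Lemma~\ref{lem:workload} applies.

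\textit{Few successors.}
Let $B_k:=1+\beta+\dots+\beta^{k-1}$, with $B_0=0$. Since $\beta/(1-\beta)>1$, we can choose first $L$ and then $\eta\in(0,1/2)$ such that
\begin{equation}\label{eq:choice}
4H\beta^L+12H^2\eta<\tfrac14(\beta B_L-1).
\end{equation}

We say that a row \textit{points to} a set if it puts mass at least $1-\eta$ on that set. A row $p$ points to a given set of $qd$ states with probability at least $q\eta^s$. Indeed, draw $J$ according to $p$. Then $p_J$ is $\mathrm{Beta}(1+s/d,\,s-s/d)$ distributed, which stochastically dominates $\mathrm{Beta}(1,s)$. So the largest entry of $p$ is at least $1-\eta$ with probability at least $\eta^s$, and by symmetry its position is uniform.

Fix $2L+1$ disjoint classes of $\lfloor d/(2L+1)\rfloor$ states each. Let $\mathcal U_0$ and $\mathcal W_0$ be the set of all states. Using a new class for each set, define for $k=1,\ldots,L$:
\begin{itemize}
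\item $\mathcal U_k$ consists of the states whose rewards are within $\eta$ of $(\frac12,0)$ and whose two rows point to $\mathcal U_{k-1}$.
\item $\mathcal W_k$ consists of the states whose rewards are within $\eta$ of $(0,\frac12)$ and whose two rows point to $\mathcal W_{k-1}$.
\end{itemize}
In the last class, let $\mathcal X$ consist of the states whose rewards are within $\eta$ of $(\frac12,\frac12)$, whose active row points to $\mathcal U_L$, and whose passive row points to $\mathcal W_L$.

Suppose that the sets defined so far have at least $qd$ elements each. Conditionally on them, each state of the next class qualifies independently with probability at least $q^2\eta^{2s+2}$. The next set then has at least $q'd$ elements, where $q':=q^2\eta^{2s+2}/(8L+4)$, except with probability $e^{-q'd/4}$. As $L$ is fixed and $s\ge1$, all these fractions are at least $e^{-C's}$ for some $C'$ that depends only on $\beta$. If $s\le(\log d)/(2C')$, then $\mathcal X$ is nonempty with probability tending to one.

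Let $\lambda=\pm1/4$, so that $\|V\|_\infty$ and $\spn(V)$ are at most $2H$. If a row $p$ points to a set, then $pV$ is within $2H\eta$ of an average of $V$ over that set. By~\eqref{eq:bellman} and induction on $k$,
\[
\big|V-\tfrac12B_k\big|\le\varepsilon_k\ \text{ on }\mathcal U_k,\qquad\big|V-(\tfrac12-\lambda)B_k\big|\le\varepsilon_k\ \text{ on }\mathcal W_k,
\]
where $\varepsilon_k:=2H\beta^k+3H^2\eta$. For $x\in\mathcal X$, this gives
\[
|\Delta_\lambda(x)-\lambda(\beta B_L-1)|\le2\eta+4H\eta+2\varepsilon_L\le4H\beta^L+12H^2\eta.
\]
By~\eqref{eq:choice}, we conclude that $\Delta_{-1/4}(x)<0<\Delta_{1/4}(x)$. Hence the arm is not indexable.
\end{proof}

The lower limit on $\beta$ cannot be reduced, since every arm is indexable for $\beta<1/2$ \citep{am}.

\subsection{Discussion}

Our bounds give the order at which failures disappear, but not the entries of Table~\ref{tab}. We have not optimized the constants, and Theorem~\ref{thm:dense} is informative only for much larger $d$. The fast decay in the table is consistent with the exponential order that we prove. Similarly, Theorem~\ref{thm:sparse} agrees with the contrast between dense and sparse arms observed by \citet{ggk}, although our sparse arms have random successors and theirs are banded.

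Theorem~\ref{thm:sparse} covers discounted rewards only. We leave open the threshold under the average criterion, as well as the exact constant in the exponent of the failure probability.

\section{Conclusion}\label{sec:conclusions}\label{sec:conclusion}

Counterexamples to indexability and to Whittle's conjecture have been known for over three decades, yet they rarely appear in random trials. We have shown that in discrete time they make up an exponentially small share of all arms with $d$ states.

The two failures have a common cause. Among arms that mix, either one requires a feedback gain of at least one. A uniform arm reaches such a gain only on an event of exponentially small probability. Whenever the gain stays below one and the mixing bound is uniform, the index policy is within $O(\sqrt N)$ of optimal, whether or not the arms resemble each other.

\end{document}
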